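\documentclass[a4paper,reqno,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Gr}[1]{\mathbf{Gr}\text{-}#1}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\dom}{\mathbf{d}}
\newcommand{\SG}{\mathsf{S}^{\mathrm{gr}}}
\newcommand{\Vgr}{\mathcal{V}^{\mathrm{gr}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title[Zhang twists beyond monoids]{Zhang twists beyond monoids:\\ graded equivalences, Stone duality, and Steinberg algebras}
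\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20M30, 20M18, 20M50, 22A22, 16S88, 16W50}
\keywords{Zhang twist, graded semigroup, inverse semigroup, Morita equivalence, ample groupoid, Stone duality, Steinberg algebra, Leavitt path algebra}

\begin{document}

\begin{abstract}
Hazrat, Mesyan, and Steinberg proved that two graded monoids are Zhang twists of each other exactly when their categories of graded sets are pointedly equivalent. We extend this to a class of semigroups containing all monoids and all inverse semigroups, and show that it fails for finite regular semigroups. We also remove the pointedness hypothesis: for semigroups with commuting local units, every equivalence between categories of graded sets is a composite of two graded Morita equivalences and one twist. Their duality between semi-algebraic twists and twists on Hausdorff ample groupoids is extended to all twists and all ample groupoids.

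For groupoids with AF identity component, we deduce that the Steinberg algebra determines the groupoid up to twist, and that graded $K$-theory classifies both up to twist. In particular, Hazrat's graded classification conjecture holds up to a Zhang twist, and twisting need not preserve the invariant basis number property.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a graded algebraic object is how much of it can be recovered from its graded representations. Generalizing a construction of Artin, Tate, and Van den Bergh~\cite{ATV}, Zhang~\cite{Zhang} showed that a unital graded algebra is determined up to a twist of its multiplication by its category of graded modules, together with the shifts of the regular module. Sierra~\cite{Sierra} explained this by identifying twists with isomorphisms between the associated $\Gamma$-algebras. Recently Hazrat, Mesyan, and Steinberg~\cite{HMS} carried twists over to graded semigroups and ample groupoids. They proved in \cite[Theorem 2.34]{HMS} that for graded \emph{monoids} $S$ and $T$,
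\begin{equation}\label{main-eq}
T\cong S^{\tau}\text{ for some }\tau\quad\Longleftrightarrow\quad \Gr{S}\text{ and }\Gr{T}\text{ are pointedly equivalent}.
\end{equation}
Here an equivalence is pointed if it takes each shift $S(\alpha)$ to $T(\alpha)$, up to isomorphism. They also matched the \emph{semi-algebraic} twists on a graded-Boolean inverse $\land$-semigroup with twists on the dual Hausdorff groupoid \cite[Theorem 3.11]{HMS}, and showed that twisting a groupoid twists its Steinberg algebra \cite[Theorem 4.4]{HMS}. Our aim is to remove the restrictions in the first two of these results, as far as they can be removed, and to find a converse to the third.

The inverse semigroups arising from graphs and groupoids often have no identity element, and then $S$ cannot be read off as the graded endomorphisms of the regular $S$-set. We prove that \eqref{main-eq} holds nonetheless whenever $S$ has local units that commute with all idempotents, and $T$ has commuting local units. Moreover, every pointed equivalence is then induced by a twist (Theorem~\ref{pointed-thm}). This covers monoids, inverse semigroups, and small categories with a zero adjoined. One would like \eqref{main-eq} to hold for all semigroups, but it does not. It fails for an inverse semigroup and a regular semigroup with five elements each (Example~\ref{A2-eg}), and for two finite semigroups with commuting local units (Example~\ref{maps-eg}).

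We next drop the base points. For semigroups with commuting local units we construct graded Morita equivalent envelopes $\widetilde S$ and $\widetilde T$, such that
\[\Gr{S}\simeq\Gr{T}\quad\Longleftrightarrow\quad \widetilde T\cong\widetilde S^{\,\tau}\text{ for some }\tau\]
(Theorem~\ref{unpointed-thm}). Thus graded Morita equivalences and twists account for all equivalences. Even when $S$ and $T$ are monoids, it can be necessary to pass through semigroups without identity (Example~\ref{bicyclic-eg}). The proof combines Sierra's point of view with the use of Cauchy completions in the Morita theory of semigroups~\cite{Lawson,FLS}.

For groupoids we relax the definition of twist in~\cite{HMS}. The resulting twists on an arbitrary graded ample groupoid, Hausdorff or not, correspond bijectively to \emph{all} Zhang twists on its inverse semigroup of homogeneous compact bisections (Theorem~\ref{duality-thm}). They produce groupoids that no finite sequence of semi-algebraic twists can reach (Example~\ref{semialg-eg}).

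Finally, for second countable groupoids with AF identity components we prove that
\[K\HH\text{ is a twist of }K\G\quad\Longleftrightarrow\quad\HH\text{ is a twist of }\G,\]
with no assumption about diagonal subalgebras, and we give a complete $K$-theoretic invariant (Theorem~\ref{AF-thm}). This applies to Leavitt path algebras of countable graphs. Hazrat~\cite{Hazrat} conjectured that pointed graded $K$-theory classifies Leavitt path algebras up to graded isomorphism, and Bilich and Dor-On~\cite{BD} have disproved this. The closest positive result to ours is due to Ara and Pardo~\cite{AP}. For finite graphs without sinks or sources, they obtain the conjecture up to a deformation by a locally inner automorphism of the degree zero component. We determine exactly when two Leavitt path algebras are twists of each other (Corollary~\ref{graph-cor}). As a consequence we give a negative answer, for general twisting systems, to a question of Nam and Srivastava~\cite[Question 1.1]{NS} about the invariant basis number property (Example~\ref{IBN-eg}).

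Section~\ref{semigroup-sec} contains the two equivalence theorems and the examples that delimit them. Section~\ref{groupoid-sec} treats groupoids and duality, and Section~\ref{algebra-sec} treats Steinberg algebras and Leavitt path algebras.

\section{Semigroups}\label{semigroup-sec}

\subsection{Twists and graded sets}

Throughout, $\Gamma$ is a group with identity $\eps$, and we use the conventions of~\cite{HMS}. Every semigroup $S$ has a zero, and $E(S)$ is its set of idempotents. A \emph{$\Gamma$-grading} is a decomposition $S=\bigcup_{\alpha\in\Gamma}S_\alpha$ with $S_\alpha S_\beta\subseteq S_{\alpha\beta}$, in which distinct components meet in $\{0\}$. We write $|s|$ for the degree of $s\neq0$. A \emph{graded bijection} fixes $0$ and preserves degrees.

A \emph{Zhang twist} on $S$ is a collection $\tau=\{\tau_\alpha\mid\alpha\in\Gamma\}$ of graded bijections $S\to S$ satisfying
\begin{equation}\label{twist-eq}
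\tau_\alpha(s\tau_\beta(t))=\tau_\alpha(s)\tau_{\alpha\beta}(t)\qquad(s\in S_\beta,\ t\in S).
\end{equation}
The semigroup $S^\tau$ is $S$ with the product $s*t:=s\tau_\beta(t)$, for $s\in S_\beta$. A \emph{twisting family} from $S$ to $T$ is a collection of graded bijections $\phi_\alpha:S\to T$ satisfying
\begin{equation}\label{family-eq}
\phi_\alpha(st)=\phi_\alpha(s)\phi_{\alpha\beta}(t)\qquad(s\in S_\beta,\ t\in S).
\end{equation}
By \cite[Propositions 2.15 and 2.33]{HMS}, such a family exists if and only if $T\cong S^\tau$ as graded semigroups for some $\tau$, and this is an equivalence relation. We then say that $S$ and $T$ are \emph{twists of each other}. Note that each $\phi_\alpha$ restricts to an isomorphism $S_\eps\to T_\eps$, and that a twist $\tau$ on $S$ is a twisting family from $S^\tau$ to $S$.

The objects of $\Gr{S}$ are the right $S$-sets $X$ that are pointed (there is $0\in X$ with $x0=0$ for all $x$), unitary ($XS=X$), and graded ($X=\bigcup_\alpha X_\alpha$, with $X_\alpha S_\beta\subseteq X_{\alpha\beta}$ and distinct components meeting in $\{0\}$). The morphisms are the graded $S$-maps. The \emph{shift} $X(\alpha)$ is given by $X(\alpha)_\beta:=X_{\alpha\beta}$. We abbreviate $S[\alpha]:=S(\alpha^{-1})$, so that $S_\eps$ sits in degree $\alpha$ of $S[\alpha]$. Each $x\in X_\alpha$ gives a graded $S$-map
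\[\mu_x:S[\alpha]\to X,\qquad s\mapsto xs.\]
For $s\in S_\beta=S[\alpha]_{\alpha\beta}$ this is left multiplication by $s$, which we denote by $\lambda_s:S[\alpha\beta]\to S[\alpha]$.

A twisting family $\phi$ from $S$ to $T$ induces an isomorphism of categories $\Gr{S}\to\Gr{T}$. It keeps the underlying graded sets and maps, and defines $x\cdot\phi_\alpha(s):=xs$ for $x\in X_\alpha$. We call it a \emph{twisting functor}. It takes $S[\alpha]$ to an object isomorphic to $T[\alpha]$, via $\phi_\alpha$ (see \cite[Theorem 2.30]{HMS}).

\subsection{Local units}

\begin{definition}
A subset $U\subseteq E(S)$ is a set of \emph{local units} for $S$ if for each $s\in S$ there are $h,k\in U$ with $hs=s=sk$. We say that $S$ has \emph{commuting local units} if $U$ can be chosen so that its elements commute with each other. It has \emph{$E$-central local units} if $U$ can be chosen so that its elements commute with every idempotent of $S$. In either case we take $U$ to be closed under multiplication.
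\end{definition}

Monoids have $E$-central local units ($U=\{1\}$), as do inverse semigroups ($U=E(S)$) and small categories with a zero adjoined ($U$ consists of $0$ and the identity morphisms).

If $S$ has local units $U$ and $X$ is in $\Gr{S}$, then each $x\in X$ satisfies $x=xk$ for some $k\in U$. Also, for $e\in E(S)$, evaluation at $e$ identifies $\Hom(eS[\alpha],X)$ with $X_\alpha e$.

Call an object $Q$ \emph{tiny} if every jointly epimorphic family of morphisms into $Q$ contains a split epimorphism. Equivalences preserve this property. The next two lemmas are graded, pointed versions of standard facts in Morita theory (compare \cite{Lawson} and \cite[Section 3]{FLS}).

\begin{lemma}\label{tiny-lem}
Let $S$ be a $\Gamma$-graded semigroup with local units. A family of morphisms in $\Gr{S}$ is jointly epimorphic if and only if it is jointly surjective. Up to isomorphism, the tiny objects are the $eS[\alpha]$, for $e\in E(S)\setminus\{0\}$ and $\alpha\in\Gamma$.
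\end{lemma}

\begin{proof}
Let $Z\subseteq Q$ be the union of $\{0\}$ and the images of a jointly epimorphic family. The quotient map $Q\to Q/Z$, which collapses $Z$ to $0$, agrees with the zero map on $Z$. Hence $Z=Q$. The converse is clear.

Given a jointly surjective family into $eS[\alpha]$, some member $f$ satisfies $f(x)=e$ for some $x$, and then $s\mapsto xs$ is a section of $f$. Conversely, let $Q$ be tiny. The nonzero morphisms $kS[\alpha]\to Q$, with $k\in E(S)$ and $\alpha\in\Gamma$, are jointly surjective. So $Q$ is a nonzero retract of some $kS[\alpha]$. The corresponding idempotent endomorphism is left multiplication by a nonzero idempotent $e\in kSk$, and $Q\cong eS[\alpha]$.
\end{proof}

Let $\mathcal C(S)$ be the full subcategory of tiny objects in $\Gr{S}$. By a \emph{presheaf} we mean a contravariant functor to pointed sets that takes zero morphisms to constant maps.

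\begin{lemma}\label{presheaf-lem}
Let $S$ be a $\Gamma$-graded semigroup with commuting local units. Then $X\mapsto\Hom(-,X)$ is an equivalence from $\Gr{S}$ to the category of presheaves on $\mathcal C(S)$.
\end{lemma}

\begin{proof}
Let $U$ be a set of commuting local units. The functor is faithful, since $X=\bigcup_{k\in U}Xk$.

A natural transformation $\nu:\Hom(-,X)\to\Hom(-,Y)$ gives maps $\nu_{\alpha,k}:X_\alpha k\to Y_\alpha k$, for $k\in U$, such that
\[\nu_{\alpha\beta,h}(xs)=\nu_{\alpha,k}(x)s\qquad(x\in X_\alpha k,\ s\in kS_\beta h).\]
If $x\in X_\alpha k\cap X_\alpha h$, then $x\in X_\alpha kh$. Viewing $kh$ as an element of $khS_\eps k$ and of $khS_\eps h$, we get $\nu_{\alpha,k}(x)=\nu_{\alpha,kh}(x)=\nu_{\alpha,h}(x)$. So these maps glue to a graded function $f:X\to Y$. If $x=xk$ and $s=sh$, then $f(xs)=f(x\cdot ks)=f(x)ks=f(x)s$. Thus $f$ is a morphism. It induces $\nu$, because each tiny object is a retract of some $kS[\alpha]$ with $k\in U$.

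Finally, let $\Psi$ be a presheaf. Let $Y_\alpha$ be the pointed set of natural transformations $\Hom(-,S[\alpha])\to\Psi$, and let $Y$ be the $0$-disjoint union of the $Y_\alpha$. Precomposition with the maps $\lambda_s$ makes $Y$ a graded pointed right $S$-set, and $X:=YS$ is unitary. For $e\in E(S)\setminus\{0\}$, the set $X_\alpha e=Y_\alpha e$ consists of the transformations that factor through the retraction $S[\alpha]\to eS[\alpha]$. By Yoneda's lemma it is naturally isomorphic to $\Psi(eS[\alpha])$. Hence $\Hom(-,X)\cong\Psi$.
\end{proof}

\subsection{Pointed equivalences}

For a monoid, every morphism $S[\alpha]\to X$ has the form $\mu_x$. In general we need to recognize the maps $\mu_x$ in categorical terms.

\begin{definition}
A \emph{frame} on an object $P$ of $\Gr{S}$ is a jointly epimorphic set $R$ of pairwise commuting idempotent endomorphisms of $P$, each of which splits through a tiny object. A morphism $f:P\to X$ is \emph{$R$-finite} if $f=0$, or $f=fr$ for some $r\in R$.
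\end{definition}

If $U$ is a set of commuting local units, then $\{\lambda_k\mid k\in U\setminus\{0\}\}$ is a frame on $S[\alpha]$, which we call \emph{standard}. The point of the next lemma is that for $E$-central local units all frames give the same finite morphisms.

\begin{lemma}\label{frame-lem}
Let $S$ be a $\Gamma$-graded semigroup with commuting local units $U$, and let $R$ be a frame on $S[\alpha]$. Suppose that $R$ is standard, or that $U$ is $E$-central. Then for every $X$ in $\Gr{S}$, the map $x\mapsto\mu_x$ is a bijection from $X_\alpha$ to the set of $R$-finite morphisms $S[\alpha]\to X$.
\end{lemma}

\begin{proof}
We first show that:
\begin{enumerate}
\item[(a)] every $r\in R$ equals $\lambda_u$ for some $u\in E(S)$;
\item[(b)] for every $h\in U\setminus\{0\}$ there is $\lambda_u\in R$ with $hu=h$.
\end{enumerate}
This is clear if $R$ is standard, so suppose that $U$ is $E$-central.

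Let $r\in R$. By Lemma~\ref{tiny-lem}, the image of $r$ is $xS$ for some $x\in S$. Choose $k\in U$ with $kx=x$, and set $u:=r(k)$. Then $ux=r(kx)=x$, and $u=xs$ for some $s\in S$. Hence $u^2=uxs=u$, and the image of $r$ is $uS\subseteq kS$. In particular, the image of each member of $R$ is generated by an idempotent.

Now let $h\in U\setminus\{0\}$. Then $h$ lies in the image $u'S$ of some $r'\in R$, where $u'\in E(S)$. Set $t:=r(u')$. Since $r$ and $r'$ commute, $t=rr'(u')=r'(t)\in u'S$. Therefore
\[t^2=r(u')t=r(u't)=r(t)=t.\]
As $h$ commutes with the idempotent $t$, the element $r(h)=r(u'h)=th$ is idempotent. So it commutes with $k$. It also lies in $kS$, and hence
\[r(h)=kr(h)=r(h)k=r(hk)=r(kh)=uh.\]
Thus $r$ and $\lambda_u$ agree on every $hS$, which proves (a). For (b), choose $\lambda_u\in R$ whose image contains $h$. Then $h=uh=hu$.

If $f=f\lambda_u$, then $f(s)=f(us)=f(u)s$, and so $f=\mu_{f(u)}$. Conversely, let $x\in X_\alpha\setminus\{0\}$. Write $x=xh$ with $h\in U$, and take $u$ as in (b). Then $x=xu$, so $\mu_x=\mu_x\lambda_u$. Finally, suppose that $\mu_x=\mu_y$, where $x=xk$ and $y=yh$ with $h,k\in U$. Then
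\[x=xk=yk=yhk=ykh=xh=yh=y.\qedhere\]
\end{proof}

We can now prove the first equivalence theorem. For monoids, the equivalence of (1) and (2) is \cite[Theorem 2.34]{HMS}.

\begin{theorem}\label{pointed-thm}
Let $S$ and $T$ be $\Gamma$-graded semigroups, where $S$ has $E$-central local units and $T$ has commuting local units. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $S$ and $T$ are twists of each other.
\item[$(2)$] There is an equivalence $\F:\Gr{S}\to\Gr{T}$ such that $\F(S(\alpha))\cong T(\alpha)$ for all $\alpha\in\Gamma$.
\end{enumerate}
Moreover, every $\F$ as in $(2)$ is naturally isomorphic to a twisting functor. In particular, all this holds for graded inverse semigroups.
\end{theorem}

\begin{proof}
Twisting functors give $(1)\Rightarrow(2)$. Let $\F$ be as in (2), and choose isomorphisms $\psi_\alpha:\F(S[\alpha])\to T[\alpha]$. Let $R'_\alpha$ be a standard frame on $T[\alpha]$. Since frames are defined categorically,
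\[R_\alpha:=\{r\in\Hom(S[\alpha],S[\alpha])\mid\psi_\alpha\F(r)\psi_\alpha^{-1}\in R'_\alpha\}\]
is a frame on $S[\alpha]$. For each $X$, the map $f\mapsto\F(f)\psi_\alpha^{-1}$ is a bijection from the $R_\alpha$-finite morphisms $S[\alpha]\to X$ to the $R'_\alpha$-finite morphisms $T[\alpha]\to\F(X)$. Applying Lemma~\ref{frame-lem} to both $S$ and $T$, we obtain a graded bijection $\eta_X:X\to\F(X)$, natural in $X$, determined by
\[\mu_{\eta_X(x)}=\F(\mu_x)\psi_\alpha^{-1}\qquad(x\in X_\alpha).\]

Set $\phi_\alpha:=\psi_\alpha\eta_{S[\alpha]}$, which is a graded bijection $S\to T$. For $s\in S_\beta=S[\alpha]_{\alpha\beta}$ we have $\lambda_{\phi_\alpha(s)}=\psi_\alpha\F(\lambda_s)\psi_{\alpha\beta}^{-1}$. So for $x\in X_\alpha$,
\[\mu_{\eta_X(xs)}=\F(\mu_x\lambda_s)\psi_{\alpha\beta}^{-1}=\mu_{\eta_X(x)}\lambda_{\phi_\alpha(s)}=\mu_{\eta_X(x)\phi_\alpha(s)}.\]
By Lemma~\ref{frame-lem}, this gives
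\begin{equation}\label{eta-eq}
\eta_X(xs)=\eta_X(x)\phi_\alpha(s)\qquad(x\in X_\alpha,\ s\in S).
\end{equation}
Taking $X=S[\gamma]$ and $x\in S_\delta=X_{\gamma\delta}$, and applying $\psi_\gamma$, we get $\phi_\gamma(xs)=\phi_\gamma(x)\phi_{\gamma\delta}(s)$. Thus $\phi$ is a twisting family. Equation~\eqref{eta-eq} says that $\eta$ is a natural isomorphism from its twisting functor to $\F$.
\end{proof}

\subsection{Counterexamples}

Neither hypothesis in Theorem~\ref{pointed-thm} can be omitted. To show this we use semigroups concentrated in degree $\eps$. Two such semigroups are twists of each other only if they are isomorphic. Also, $\Gr{S}$ is then a product of copies of the ungraded category, with $S[\alpha]$ being $S$ placed in coordinate $\alpha$. So the examples work for every $\Gamma$, and it suffices to treat the trivial group.

\begin{example}\label{A2-eg}
For $p\in\{0,1\}$ let $(m_{jk}):=\left(\begin{smallmatrix}1&p\\0&1\end{smallmatrix}\right)$ and $T^p:=\{1,2\}^2\cup\{0\}$. Define $(i,j)(k,l)$ to be $(i,l)$ if $m_{jk}=1$, and $0$ otherwise. Then $T^0$ is the Brandt inverse semigroup $B_2$, and $T^1$ is the regular semigroup $A_2$. They are not isomorphic, since they have two and three nonzero idempotents, respectively.

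Let $R:=\{0,(1,1),(1,2)\}$, a right ideal generated by each of its nonzero elements. Right multiplication by $(1,1)$ kills $(1,2)$ but not $(1,1)$. So every nonzero morphism out of $R$ is injective. Since $(i,j)=(i,1)(1,j)$, every element of a unitary $T^p$-set lies in the image of such a morphism or is $0$. Hence every object is a $0$-disjoint union of copies of $R$. The only endomorphisms of $R$ are $0$ and the identity. So for both values of $p$, the category $\Gr{T^p}$ is equivalent to that of pointed sets, and $T^p$ corresponds to a set with two nonzero points. Thus $\Gr{T^0}$ and $\Gr{T^1}$ are pointedly equivalent.
\end{example}

\begin{example}\label{maps-eg}
Let $M$ be the monoid of all maps from $W:=\{0,a,b,c\}$ to itself that fix $0$, under composition. Let $W_1:=\{0,a,b\}$ and $W_2:=\{0,a,c\}$. For $z\in\{0,a\}$, let $e_i\in M$ fix $W_i$ pointwise and send the remaining point to $z$. Then $e_1e_2=e_2e_1$, and so
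\[S^z:=\bigcup_{i,j\in\{1,2\}}e_iMe_j\]
is a semigroup with commuting local units.

For nonzero idempotents $e,f\in S^z$ we have $eS^zf=eMf$, which is the set of pointed maps $f(W)\to e(W)$. So $\mathcal C(S^z)$ is equivalent to the category of pointed sets with one or two nonzero points. The presheaf $\Hom(-,S^z)$ takes such a set to the set of its pointed maps into $W$ with image in $W_1$ or in $W_2$. None of this depends on $z$. By Lemma~\ref{presheaf-lem}, $\Gr{S^0}$ and $\Gr{S^a}$ are pointedly equivalent.

The map $t\in S^a$ sending $a$, $b$, and $c$ to $a$ satisfies $ts\neq0$ for all $s\neq0$. There is no such element in $S^0$. Indeed, each $t\in S^0$ kills some $w\in\{b,c\}$, and then $ts=0$ for the map $s\in S^0$ that fixes $w$ and kills all other points. Hence $S^0\not\cong S^a$.
\end{example}

\subsection{Arbitrary equivalences}

We call $S$ and $S'$ \emph{graded Morita equivalent} if there is an equivalence $\Gr{S}\to\Gr{S'}$ that commutes with all shifts (compare~\cite{HM}).

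Let $S$ have commuting local units, and let $I$ be an infinite set at least as large as $S$ and $\Gamma$. Set $J_S:=(E(S)\setminus\{0\})\times\Gamma\times I$, and write its elements as $p=(e_p,\gamma_p,i_p)$. The \emph{envelope} of $S$ is
\[\widetilde S:=\{(p,s,q)\mid p,q\in J_S,\ 0\neq s\in e_pSe_q\}\cup\{0\},\qquad|(p,s,q)|:=\gamma_p|s|\gamma_q^{-1}.\]
Here $(p,s,q)(q,t,r):=(p,st,r)$ if $st\neq0$, and all other products are $0$. The elements $1_p:=(p,e_p,p)$ are orthogonal $E$-central local units, and $\widetilde S$ is an inverse semigroup if $S$ is one.

For $X$ in $\Gr{S}$, let
\[\mathcal M_S(X):=\{(x,p)\mid p\in J_S,\ 0\neq x\in Xe_p\}\cup\{0\},\qquad|(x,p)|:=|x|\gamma_p^{-1}.\]
This is an object of $\Gr{\widetilde S}$, where $(x,p)(p,s,q):=(xs,q)$ if $xs\neq0$, and all other products are $0$.

\begin{lemma}\label{envelope-lem}
The functor $\mathcal M_S:\Gr{S}\to\Gr{\widetilde S}$ is an equivalence commuting with all shifts.
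\end{lemma}

\begin{proof}
Commutation with shifts is immediate from the formula for degrees. Set $O_S(\alpha,p):=e_pS[\alpha\gamma_p]$. Let $\mathcal D_S$ be the category with object set $\Gamma\times J_S$, in which the morphisms $(\beta,q)\to(\alpha,p)$ are those from $O_S(\beta,q)$ to $O_S(\alpha,p)$. By Lemma~\ref{tiny-lem}, $O_S:\mathcal D_S\to\mathcal C(S)$ is an equivalence. The nonzero morphisms $(\beta,q)\to(\alpha,p)$ correspond to the elements $(p,s,q)\in\widetilde S$ of degree $\alpha^{-1}\beta$, and composition corresponds to multiplication.

Each $Y$ in $\Gr{\widetilde S}$ is the $0$-disjoint union of the sets $Y_\alpha1_p$. So $\Gr{\widetilde S}$ is equivalent to the category of presheaves on $\mathcal D_S$, with $Y$ corresponding to $(\alpha,p)\mapsto Y_\alpha1_p$. Since
\[\mathcal M_S(X)_\alpha1_p\cong X_{\alpha\gamma_p}e_p\cong\Hom(O_S(\alpha,p),X),\]
the claim follows from Lemma~\ref{presheaf-lem}.
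\end{proof}

\begin{theorem}\label{unpointed-thm}
Let $S$ and $T$ be $\Gamma$-graded semigroups with commuting local units, and form $\widetilde S$ and $\widetilde T$ using the same set $I$. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\Gr{S}$ and $\Gr{T}$ are equivalent categories.
\item[$(2)$] $\widetilde S$ and $\widetilde T$ are twists of each other.
\item[$(3)$] $S$ and $T$ are graded Morita equivalent to semigroups that are twists of each other.
\end{enumerate}
Moreover, for every equivalence $\F:\Gr{S}\to\Gr{T}$ there is a twisting functor $\mathcal T:\Gr{\widetilde S}\to\Gr{\widetilde T}$ such that $\mathcal M_T\F\cong\mathcal T\mathcal M_S$.
\end{theorem}

\begin{proof}
Lemma~\ref{envelope-lem} gives $(2)\Rightarrow(3)$, and $(3)\Rightarrow(1)$ is clear.

Let $\F$ be an equivalence, and fix $\alpha\in\Gamma$. Each isomorphism class of tiny objects occurs exactly $|I|$ times among the $O_S(\alpha,p)$, for $p\in J_S$, and likewise for $T$. So there are a bijection $b_\alpha:J_S\to J_T$ and isomorphisms
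\[\theta_{\alpha,p}:\F(O_S(\alpha,p))\to O_T(\alpha,b_\alpha(p)).\]
Sending $(\alpha,p)$ to $(\alpha,b_\alpha(p))$, and $f:(\beta,q)\to(\alpha,p)$ to $\theta_{\alpha,p}\F(f)\theta_{\beta,q}^{-1}$, defines an isomorphism of categories $\Theta:\mathcal D_S\to\mathcal D_T$.

Given $(p,s,q)\in\widetilde S$ of degree $\beta$, view it as a morphism $(\alpha\beta,q)\to(\alpha,p)$, and let $\phi_\alpha(p,s,q)\in\widetilde T_\beta$ be the element corresponding to its image under $\Theta$. Then $\phi_\alpha$ is a graded bijection $\widetilde S\to\widetilde T$. Equation~\eqref{family-eq} holds for $(p,s,q)$ and $(q',t,r)$ by functoriality if $q=q'$. If $q\neq q'$, then both sides are $0$, since $b_{\alpha\beta}$ is injective. This proves (2).

The twisting functor $\mathcal T$ of $\phi$ transports presheaves along $\Theta$. The bijections
\[\Hom(O_S(\alpha,p),X)\to\Hom(O_T(\alpha,b_\alpha(p)),\F(X)),\qquad f\mapsto\F(f)\theta_{\alpha,p}^{-1},\]
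therefore form a natural isomorphism $\mathcal T\mathcal M_S\cong\mathcal M_T\F$.
\end{proof}

\begin{remark}
For an arbitrary graded semigroup $S$, the category of all graded pointed $S$-sets, unitary or not, is $\Gr{S^1}$, where $S^1$ is $S$ with a new identity adjoined. So Theorem~\ref{unpointed-thm} describes the equivalences between these categories with no hypothesis on the semigroups.
\end{remark}

The theorem has no version that stays within monoids.

\begin{example}\label{bicyclic-eg}
Let $B=\langle x,y\mid yx=1\rangle$ be the bicyclic monoid with zero, $\Z$-graded by $|x|=1$ and $|y|=-1$. Let $B'$ be the submonoid graded by $B'_n:=B_{2n}$. Both have nonzero idempotents $e_i:=x^iy^i$, and $e_iB[n]\cong B[n+i]$. So $e_iB'[n]\mapsto e_iB[2n]$ defines an equivalence $\mathcal C(B')\to\mathcal C(B)$, and $\Gr{B'}\simeq\Gr{B}$ by Lemma~\ref{presheaf-lem}.

Now $B[m]$ is a retract of $B[n]$ exactly when $m\geq n$. Thus the isomorphism classes of tiny objects form a chain isomorphic to $\Z$. For any $\Z$-graded monoid $M$ with $\Gr{M}\simeq\Gr{B}$, the shift by $1$ acts on this chain as a translation, through a distance $k(M)$ say. Graded Morita equivalences preserve $k(M)$. So do twists between monoids, since $k(M)$ is the distance between the tiny objects $M[0]$ and $M[1]$. As $k(B)=1$ and $k(B')=2$, no finite sequence of graded Morita equivalences and twists between monoids connects $B$ to $B'$.
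\end{example}

\section{Groupoids}\label{groupoid-sec}

\subsection{Twisted ample groupoids}

An \emph{ample} groupoid $\G$ is an \'etale groupoid with Hausdorff unit space $\G^0$ and a base of compact open bisections. We do not assume that $\G$ is Hausdorff. The domain and range maps are $\dom$ and $\ran$, and $ab$ is defined when $\dom(a)=\ran(b)$. A \emph{$\Gamma$-grading} is a locally constant functor $a\mapsto|a|$ into $\Gamma$, with fibres $\G_\alpha$. The compact open bisections contained in a single $\G_\alpha$ form a graded inverse semigroup $\SG(\G)$, whose natural partial order is inclusion. Every graded-Boolean inverse $\land$-semigroup arises in this way (see \cite[Section 3.3]{HMS}).

\begin{definition}\label{groupoid-def}
A \emph{Zhang twist} on a $\Gamma$-graded ample groupoid $\G$ is a collection of degree-preserving homeomorphisms $\tau_\alpha:\G\to\G$ such that
\[\tau_\alpha(a\tau_\beta(b))=\tau_\alpha(a)\tau_{\alpha\beta}(b)\qquad(a\in\G_\beta,\ b\in\G),\]
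where each side is defined whenever the other is. We denote by $\G^\tau$ the graded space $\G$ with the partial product $a*b:=a\tau_{|a|}(b)$.
\end{definition}

Equivalently, $\tau$ is a twist on the semigroup $\G\cup\{0\}$ that consists of homeomorphisms of $\G$. In particular $*$ is associative.

\begin{proposition}\label{groupoid-prop}
Let $\tau$ be a Zhang twist on a $\Gamma$-graded ample groupoid $\G$.
\begin{enumerate}
\item[$(1)$] Each $\tau_\alpha$ permutes $\SG(\G)$.
\item[$(2)$] $\G^\tau$ is a $\Gamma$-graded ample groupoid, and $\SG(\G^\tau)=\SG(\G)$ as sets.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $a,b\in\G_\beta$. We have $\ran(a)=\ran(b)$ if and only if $b\in a\G$, and $\tau_\alpha$ maps $a\G$ onto $\tau_\alpha(a)\G$. Also $\dom(a)=\dom(b)$ if and only if $a\tau_\beta(c)$ and $b\tau_\beta(c)$ are both defined for some $c$. This happens exactly when $\tau_\alpha(a)\tau_{\alpha\beta}(c)$ and $\tau_\alpha(b)\tau_{\alpha\beta}(c)$ are both defined. So $a$ and $b$ have the same range, or the same domain, if and only if $\tau_\alpha(a)$ and $\tau_\alpha(b)$ do. The claim follows.

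\smallskip

(2) By the proof of \cite[Proposition 2.14]{HMS}, $\sigma_\alpha:=\tau_\alpha\tau_\eps^{-1}$ is a twist, and $\tau_\eps:\G^\tau\to\G^\sigma$ is an isomorphism. In view of (1), we may therefore assume that $\tau_\eps$ is the identity. Then $\tau_\alpha(ab)=\tau_\alpha(a)\tau_\alpha(b)$ for $a\in\G_\eps$ and $b\in\G$. So $\tau_\alpha(\G^0)=\G^0$ and $\ran\tau_\alpha=\tau_\alpha\ran$.

For $a\in\G_\beta$ set $\ran^\tau(a):=\ran(a)$ and $\dom^\tau(a):=\tau_\beta^{-1}(\dom(a))$. Then $a*b$ is defined exactly when $\dom^\tau(a)=\ran^\tau(b)$, and $\ran^\tau(a)*a=a=a*\dom^\tau(a)$. The element $a':=\tau_\beta^{-1}(a^{-1})$ satisfies $a*a'=\ran^\tau(a)$ and
\[\tau_\beta(a'*a)=\tau_\beta(a'\tau_{\beta^{-1}}(a))=a^{-1}a=\dom(a),\]
so it is inverse to $a$. Thus $\G^\tau$ is a groupoid. Its operations are continuous, because the degree is locally constant. On each $\G_\beta$ the maps $\ran^\tau$ and $\dom^\tau$ differ from $\ran$ and $\dom$ by homeomorphisms of $\G^0$. Hence $\G^\tau$ is ample, with the same homogeneous bisections as $\G$.
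\end{proof}

\begin{remark}
Suppose that $\tau_\eps$ is the identity. Applying $\tau_\alpha$ to $a=a\tau_\beta(\dom^\tau(a))$ gives
\[\dom(\tau_\alpha(a))=\tau_{\alpha\beta}\tau_\beta^{-1}(\dom(a))\qquad(a\in\G_\beta).\]
So if $\alpha\mapsto\tau_\alpha|_{\G^0}$ is a group action, then each $\tau_\alpha$ commutes with $\dom$. Together with \cite[Remark 3.2 and Lemma 3.3]{HMS}, this shows that the twists of \cite[Definition 3.1]{HMS} are exactly those for which $\tau_\eps$ is the identity and $\alpha\mapsto\tau_\alpha|_{\G^0}$ is an action. We call these twists \emph{semi-algebraic}.
\end{remark}

\subsection{Duality}

For $a\in\G$ let $\mathcal X_a:=\{U\in\SG(\G)\mid a\in U\}$. The following is the usual recovery of points from ultrafilters (compare~\cite{LL}).

\begin{lemma}\label{point-lem}
Let $\G$ be a $\Gamma$-graded ample groupoid.
\begin{enumerate}
\item[$(1)$] The map $a\mapsto\mathcal X_a$ is a bijection from $\G$ to the set of ultrafilters of the partially ordered set $\SG(\G)$.
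\item[$(2)$] The intersection of the sets $UV$, for $U\in\mathcal X_a$ and $V\in\mathcal X_b$, is $\{ab\}$ if $ab$ is defined, and is empty otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each $\mathcal X_a$ is a filter. Let $\mathcal X$ be any filter, and let $U\in\mathcal X$. The members of $\mathcal X$ inside $U$ form a downward directed family of nonempty compact subsets of the Hausdorff space $U$. So they have a common point $a$, and $\mathcal X\subseteq\mathcal X_a$. Since each bisection is Hausdorff, $\mathcal X_a\subseteq\mathcal X_b$ forces $a=b$. The claim follows.

\smallskip

(2) If $\dom(a)\neq\ran(b)$, then $UV=\emptyset$ for small $U$ and $V$. Otherwise $ab$ lies in each of the bisections $UV$. Any point of the intersection has range $\ran(a)$, and so equals $ab$.
\end{proof}

\begin{theorem}\label{duality-thm}
Let $\G$ and $\HH$ be $\Gamma$-graded ample groupoids.
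\begin{enumerate}
\item[$(1)$] Setting $\overline\tau_\alpha(U):=\tau_\alpha(U)$ gives a bijection $\tau\mapsto\overline\tau$ from the Zhang twists on $\G$ to the set of all Zhang twists on $\SG(\G)$. Moreover, $\SG(\G^\tau)=\SG(\G)^{\overline\tau}$.
\item[$(2)$] $\HH\cong\G^\tau$ for some $\tau$ if and only if $\SG(\G)$ and $\SG(\HH)$ are twists of each other, if and only if $\Gr{\SG(\G)}$ and $\Gr{\SG(\HH)}$ are pointedly equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $S:=\SG(\G)$. By Proposition~\ref{groupoid-prop}, each $\overline\tau_\alpha$ is a graded bijection of $S$. Applying Definition~\ref{groupoid-def} pointwise gives \eqref{twist-eq}, and the product of $U\in S_\beta$ and $V$ in $\G^\tau$ is $U\overline\tau_\beta(V)$. Also $\overline\tau$ determines $\tau$, by Lemma~\ref{point-lem}(1).

Let $\rho$ be any twist on $S$. Since $\rho$ is a twisting family from $S^\rho$ to $S$, each $\rho_{\alpha\beta}\rho_\beta^{-1}$ restricts to an automorphism of $S_\eps$, and so permutes $E(S)$. For $t\in S_\beta$ and $e\in E(S)$, equation~\eqref{twist-eq} gives $\rho_\alpha(te)=\rho_\alpha(t)\,\rho_{\alpha\beta}\rho_\beta^{-1}(e)$. Hence $\rho_\alpha(tE(S))=\rho_\alpha(t)E(S)$, which means that $\rho_\alpha$ is an order automorphism of $S$.

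By Lemma~\ref{point-lem}(1), there is a bijection $\tau_\alpha:\G\to\G$ with $\mathcal X_{\tau_\alpha(a)}=\rho_\alpha(\mathcal X_a)$ for all $a$. Then $\tau_\alpha(U)=\rho_\alpha(U)$ for all $U\in S$, and so $\tau_\alpha$ is a degree-preserving homeomorphism. Let $a\in\G_\beta$ and $b\in\G$. For all $U\in\mathcal X_a$ and $V\in\mathcal X_b$ we have
\[\tau_\alpha(U\rho_\beta(V))=\rho_\alpha(U)\rho_{\alpha\beta}(V).\]
Intersecting over $U$ and $V$, and using Lemma~\ref{point-lem}(2), we see that $\tau$ satisfies Definition~\ref{groupoid-def}. By construction $\overline\tau=\rho$.

\smallskip

(2) A graded isomorphism $\SG(\HH)\to\SG(\G^\tau)$ preserves the order and the product. So by Lemma~\ref{point-lem}, as above, it comes from a graded isomorphism of topological groupoids. The first equivalence now follows from (1), and the second from Theorem~\ref{pointed-thm}.
\end{proof}

Part (2) would be false if only semi-algebraic twists were allowed, even with repeated twisting.

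\begin{example}\label{semialg-eg}
Let $\Gamma:=\Z/4\Z$ and $X:=\{1,2\}$. Let $\G:=X\times\{0,2\}$ be two copies of the subgroup $\{0,2\}$, graded by the second coordinate. Let $\HH$ be the pair groupoid on $X$, with both nonidentity arrows in degree $2$. Take $\pi_0=\pi_1$ to be the identity of $X$, and $\pi_2=\pi_3$ to be the transposition. Then $\phi_\alpha(h):=(\pi_\alpha(\ran(h)),|h|)$ is a twisting family from $\HH\cup\{0\}$ to $\G\cup\{0\}$, and so $\HH\cong\G^\tau$ for some $\tau$.

On the other hand, $2\in\Gamma$ acts trivially in any action of $\Gamma$ on $X$. So a semi-algebraic twist of a groupoid with unit space $X$ and degrees in $\{0,2\}$ changes neither $\dom$ nor $\ran$. As $\dom=\ran$ in $\G$ but not in $\HH$, no sequence of such twists connects them.
\end{example}

\section{Algebras}\label{algebra-sec}

\subsection{Steinberg algebras}

Let $K$ be a commutative unital ring. The \emph{Steinberg algebra} $K\G$ of a graded ample groupoid~\cite{Steinberg} is graded, with $(K\G)_\beta$ spanned by the characteristic functions $1_U$ for $U\in\SG(\G)_\beta$, and with $1_U1_V=1_{UV}$. A twist on a graded $K$-algebra is a collection of graded $K$-linear bijections satisfying \eqref{twist-eq}. The next result extends \cite[Theorem 4.4]{HMS} to the twists of Definition~\ref{groupoid-def}.

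\begin{proposition}\label{steinberg-prop}
Let $\tau$ be a Zhang twist on a $\Gamma$-graded ample groupoid $\G$. Then $\tau_\alpha(f):=f\circ\tau_\alpha^{-1}$ defines a twist on $K\G$, and $K(\G^\tau)=(K\G)^\tau$.
\end{proposition}

\begin{proof}
We have $\tau_\alpha(1_U)=1_{\overline\tau_\alpha(U)}$. So both claims follow from Theorem~\ref{duality-thm}(1), by bilinearity.
\end{proof}

The converse fails in general. The groups $\Z/4\Z$ and $(\Z/2\Z)^2$, placed in degree $\eps$, are not twists of each other, but have isomorphic complex group algebras. We shall prove the converse when the identity components are AF.

\subsection{Groupoids with AF identity component}

From now on $K$ is a field, $\Gamma$ is countable, and groupoids are second countable. An ample groupoid is \emph{AF} if it is principal, and each compact subset lies in a compact open subgroupoid (see~\cite{GPS}). Such a groupoid is Hausdorff.

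The \emph{skew product} of a graded groupoid $\G$ is $\widehat\G:=\Gamma\times\G$, with $(\alpha,a)(\alpha|a|,b):=(\alpha,ab)$. Its unit space is the disjoint union of the \emph{levels} $X_\alpha:=\{\alpha\}\times\G^0$, and its restriction to each level is isomorphic to $\G_\eps$.

A \emph{system} in $\widehat\G$ is a finite set $\mathcal E$ of nonempty compact open bisections that forms a principal groupoid under the product of bisections, and whose units are pairwise disjoint subsets of $\widehat\G^0$, each lying in a single level. A system \emph{refines} a set of bisections if each of those bisections is a union of members of the system.

\begin{lemma}\label{AF-lem}
If $\G_\eps$ is AF, then so is $\widehat\G$, and every finite set of compact open bisections of $\widehat\G$ is refined by a system.
\end{lemma}

\begin{proof}
Clearly $\widehat\G$ is principal. Let $C=C^{-1}$ be a compact open subset, with ranges and domains in the levels $X_{\alpha_1},\dots,X_{\alpha_n}$. We use the induction from Kleene's theorem on finite automata. Let $C_k$ be the set of products $c_1\cdots c_m$ of elements of $C$, such that $\dom(c_1),\dots,\dom(c_{m-1})$ lie in $X_{\alpha_1}\cup\dots\cup X_{\alpha_k}$. Then $C_0=C$.

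Suppose that $C_{k-1}$ lies in a compact set $D$. Since $\G_\eps$ is AF, the arrows of $D\cup\dom(D)$ with both ends in $X_{\alpha_k}$ lie in a compact subgroupoid $R$. Cutting a product at its visits to $X_{\alpha_k}$ shows that $C_k\subseteq D\cup DRD$, which is compact.

So the subgroupoid $C_n$ generated by $C$ lies in a compact set. Hence there is a bound $N$ on the number of its arrows with a given domain. In a shortest expression $c_1\cdots c_m$ for an arrow, the suffixes are distinct arrows with the same domain, so $m\leq N$. Thus $C_n=C\cup\dots\cup C^N$ is compact and open, and $\widehat\G$ is AF.

Now let finitely many compact open bisections be given, and let $R$ be a compact open subgroupoid containing them. The map $\dom:R\to R^0$ is a finite covering. So each $x\in R^0$ has a compact open neighbourhood $Y$ such that $R\cap\dom^{-1}(Y)$ is a disjoint union of bisections $B_1,\dots,B_l$ with domain $Y$. Shrinking $Y$, we can arrange that the $\ran(B_i)$ are disjoint and each lie in one level, and that each $B_iB_j^{-1}$ is contained in or disjoint from each given bisection. The sets $B_iB_j^{-1}$ partition the restriction of $R$ to the $R$-invariant compact open set $\bigcup_i\ran(B_i)$. Finitely many of these invariant sets cover $R^0$, and we can make them disjoint by shrinking the sets $Y$. The resulting nonempty $B_iB_j^{-1}$ form the required system.
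\end{proof}

For $A=K\G$, let $\Gr{A}$ be the category of graded unital right $A$-modules, and let $\Vgr(A)$ be the monoid of isomorphism classes of its finitely generated projective objects. Let $\Sigma_\alpha(A)\subseteq\Vgr(A)$ consist of the classes of finitely generated direct summands of $A(\alpha^{-1})$.

The algebra $K\widehat\G$ is $\bigoplus_{\alpha,\beta}A_{\alpha^{-1}\beta}$, with matrix multiplication. So graded $A$-modules are the same as unital $K\widehat\G$-modules, and $A(\alpha^{-1})$ corresponds to the row $\bigcup_U1_UK\widehat\G$, where $U$ ranges over the compact open subsets of $X_\alpha$ (see \cite[Section 2]{Sierra} and~\cite{AHLS}). For compact open $U\subseteq\widehat\G^0$, we write $[U]\in\Vgr(A)$ for the class of $1_UK\widehat\G$.

\begin{lemma}\label{V-lem}
Suppose that $\G_\eps$ is AF, and let $U,V\subseteq\widehat\G^0$ be compact and open.
\begin{enumerate}
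\item[$(1)$] $\Vgr(K\G)$ is cancellative.
\item[$(2)$] $[U]=[V]$ if and only if some compact open bisection has range $U$ and domain $V$.
\item[$(3)$] If $[U]=x+y$, then $U$ is a disjoint union of compact open sets with classes $x$ and $y$.
\item[$(4)$] $\Sigma_\alpha(K\G)$ consists of the classes of the compact open subsets of $X_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{AF-lem}, $K\widehat\G$ is the directed union of the subalgebras spanned by systems. Each of these is a product of matrix algebras over $K$, one for each orbit of the system. So $\Vgr(K\G)$ is a direct limit of monoids $\N^r$, in which a union of units of a system is represented by the numbers of its units in the various orbits. Statements (1)--(3) hold in each system, and hence in the limit. A finitely generated direct summand of the row of $X_\alpha$ is a direct summand of some $1_UK\widehat\G$ with $U\subseteq X_\alpha$, and each $1_UK\widehat\G$ is itself such a summand. So (4) follows from (3).
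\end{proof}

The last implication in the next proof is the intertwining argument of Elliott~\cite{Elliott} and Krieger~\cite{Krieger}, carried out so as to respect the levels.

\begin{theorem}\label{AF-thm}
Let $K$ be a field, $\Gamma$ a countable group, and $\G$ and $\HH$ second countable $\Gamma$-graded ample groupoids, such that $\G_\eps$ and $\HH_\eps$ are AF. Then the following are equivalent.
\begin{enumerate}
\item[$(1)$] $\HH\cong\G^\tau$ as graded topological groupoids, for some twist $\tau$ on $\G$.
\item[$(2)$] $K\HH\cong(K\G)^\tau$ as graded algebras, for some twist $\tau$ on $K\G$.
\item[$(3)$] There is an equivalence $\F:\Gr{K\G}\to\Gr{K\HH}$ such that $\F((K\G)(\alpha))\cong(K\HH)(\alpha)$ for all $\alpha\in\Gamma$.
\item[$(4)$] There is a monoid isomorphism $\Phi:\Vgr(K\G)\to\Vgr(K\HH)$ such that $\Phi(\Sigma_\alpha(K\G))=\Sigma_\alpha(K\HH)$ for all $\alpha\in\Gamma$.
\end{enumerate}
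\end{theorem}

\begin{proof}
Proposition~\ref{steinberg-prop} gives $(1)\Rightarrow(2)$. The formulas defining twisting functors apply equally to modules, as in~\cite{Zhang}, and give $(2)\Rightarrow(3)$. Equivalences preserve finitely generated projective objects and direct sums, so $(3)\Rightarrow(4)$.

Assume (4), and denote the levels of $\widehat\HH$ by $X'_\alpha$. A \emph{match} is a groupoid isomorphism $m$ from a system $\mathcal E$ in $\widehat\G$ to a system in $\widehat\HH$, such that for each unit $e\subseteq X_\alpha$ of $\mathcal E$ we have $m(e)\subseteq X'_\alpha$ and $[m(e)]=\Phi[e]$. We claim that if $\mathcal E'$ is a system refining $\mathcal E$, then there is a match $m'$ on $\mathcal E'$ such that
\begin{equation}\label{match-eq}
m(E)=\bigcup\{m'(F)\mid F\in\mathcal E',\ F\subseteq E\}\qquad(E\in\mathcal E).
\end{equation}
We define $m'$ in three steps.

First, choose one unit $e$ in each orbit of $\mathcal E$. It is a disjoint union of units $f$ of $\mathcal E'$. By Lemma~\ref{V-lem}(3), we can partition $m(e)$ into compact open sets $f'$ with $[f']=\Phi[f]$. The members of $\mathcal E'$ contained in members of $\mathcal E$ form a subgroupoid. Each is uniquely of the form $E_1fE_2^{-1}$, where $f\subseteq e$ are as above and $E_1,E_2\in\mathcal E$ have domain $e$. Send it to $m(E_1)f'm(E_2)^{-1}$. This is a match on that subgroupoid, and it satisfies \eqref{match-eq}.

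Second, fix $\alpha\in\Gamma$. Let $W$ be the union of the units of $\mathcal E$ in $X_\alpha$, let $W'$ be the union of their images under $m$, and let $Z$ be the union of the units of $\mathcal E'$ in $X_\alpha\setminus W$. By (4) and Lemma~\ref{V-lem}(4), there is a compact open $Y\subseteq X'_\alpha$ with $[Y]=\Phi[W\cup Z]=[W']+\Phi[Z]$. Since $[W']+[Y\setminus W']=[Y]+[W'\setminus Y]$, cancellation gives
\[[Y\setminus W']=\Phi[Z]+[W'\setminus Y].\]
So by Lemma~\ref{V-lem}(3), we can assign to the units $g\subseteq Z$ of $\mathcal E'$ disjoint compact open sets $m'(g)\subseteq Y\setminus W'$ with $[m'(g)]=\Phi[g]$. Doing this for each $\alpha$, we obtain a match on a subgroupoid $\mathcal E''$ containing all units of $\mathcal E'$.

Third, in each orbit of $\mathcal E'$ choose representatives $f_1,\dots,f_n$ of the $\mathcal E''$-orbits, and let $F_{ij}\in\mathcal E'$ be the arrow from $f_j$ to $f_i$. The sets $m'(f_i)$ all have the same class. So by Lemma~\ref{V-lem}(2), there are compact open bisections $B_i$ with domain $m'(f_1)$ and range $m'(f_i)$. Each arrow of $\mathcal E'$ in this orbit is uniquely of the form $F_1F_{ij}F_2^{-1}$, where $F_1,F_2\in\mathcal E''$ have domains $f_i$ and $f_j$. Sending it to $m'(F_1)B_iB_j^{-1}m'(F_2)^{-1}$ extends $m'$ to a match on $\mathcal E'$. This proves the claim.

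By symmetry, the claim also holds with $\widehat\G$ and $\widehat\HH$ interchanged. Both groupoids have only countably many compact open bisections. Start with the empty match, and apply Lemma~\ref{AF-lem} and the claim on the two sides alternately. We obtain a sequence of matches, related by \eqref{match-eq}, such that every compact open bisection on either side is eventually refined.

Each match extends to an isomorphism between the inverse semigroups of bisections that are unions of members of its two systems. These extensions are compatible, by \eqref{match-eq}. Their union is an isomorphism $\Theta$ between the inverse semigroups of all compact open bisections of $\widehat\G$ and of $\widehat\HH$, and $\Theta$ preserves the levels of ranges and domains. The compact open bisections with range in $X_\alpha$ and domain in $X_{\alpha\beta}$ are the sets $\{\alpha\}\times U$, with $U\in\SG(\G)_\beta$. Hence
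\[\Theta(\{\alpha\}\times U)=\{\alpha\}\times\phi_\alpha(U)\]
defines a twisting family from $\SG(\G)$ to $\SG(\HH)$. Now (1) follows from Theorem~\ref{duality-thm}(2).
\end{proof}

\subsection{Leavitt path algebras}

For a countable directed graph $E$, the Leavitt path algebra $L_K(E)$ is graded isomorphic to $K\G_E$, where $\G_E$ is the $\Z$-graded boundary path groupoid (see~\cite{Rigby}). The degree zero component of $\G_E$ is principal. Each of its compact subsets is covered by finitely many basic bisections $Z(\mu,\nu)$, where $\mu$ and $\nu$ are paths of equal length. These generate a finite inverse semigroup, since products involve no new edges and no longer paths. The union of its members is a compact open subgroupoid, and so $(\G_E)_0$ is AF.

\begin{corollary}\label{graph-cor}
Let $K$ be a field, and let $E$ and $F$ be countable graphs. Then $L_K(E)$ and $L_K(F)$ are twists of each other if and only if $\G_E$ and $\G_F$ are. If $E$ and $F$ have finitely many vertices, then this happens if and only if there is an isomorphism of ordered groups
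\[K_0^{\mathrm{gr}}(L_K(E))\to K_0^{\mathrm{gr}}(L_K(F))\quad\text{with}\quad[L_K(E)(n)]\mapsto[L_K(F)(n)]\text{ for all }n\in\Z.\]
In particular, it happens whenever these groups are isomorphic as pointed ordered $\Z[x,x^{-1}]$-modules.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{AF-thm}. By Lemma~\ref{V-lem}(1), $\Vgr$ is the positive cone of $K_0^{\mathrm{gr}}$. For a unital algebra $L$ in this class, $\Sigma_n(L)$ is the order interval from $0$ to $[L(-n)]$.
\end{proof}

Thus the graded non-isomorphic algebras of~\cite{BD} that have the same pointed invariant are twists of each other. Since the isomorphism in Corollary~\ref{graph-cor} need not be a module map, twisting can also change the ungraded $K_0$-group. Recall that a unital ring has the \emph{invariant basis number} property (IBN) if and only if $[1]$ has infinite order in $K_0$. Nam and Srivastava~\cite{NS} showed that twisting by a graded automorphism of finite order preserves IBN, and asked whether every Zhang twist does.

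\begin{example}\label{IBN-eg}
Let $E$ and $F$ be the graphs whose transposed adjacency matrices are
\[N:=\begin{pmatrix}3&2&2\\1&2&1\\1&1&2\end{pmatrix}\qquad\text{and}\qquad M:=\begin{pmatrix}3&4&0\\1&1&2\\1&0&3\end{pmatrix},\]
respectively, and let $u:=(1,1,1)^t$. We use the standard descriptions of the $K$-groups in \cite[Sections 2 and 3]{AP}. The group $K_0^{\mathrm{gr}}(L_K(E))$ is $\bigcup_{k\geq0}N^{-k}\Z^3$, with positive cone $\bigcup_{k\geq0}N^{-k}\N^3$ and $[L_K(E)(n)]=N^nu$. The group $K_0(L_K(E))$ is the cokernel of $N-I$, with $[1]$ the class of $u$. The same holds for $F$ and $M$.

Let $v:=(2,-1,-1)^t$, $w:=(0,1,-1)$, and $g:=I+vw$. One checks that $wv=wu=0$, $Nv=v$, and $wN=w$. So $g\in\mathrm{GL}_3(\Z)$, $gu=u$, and $M=N+vw=Ng=gN$. It follows that $M^{-k}\Z^3=N^{-k}\Z^3$ and $M^ku=N^ku$ for all $k\in\Z$. Both matrices are primitive with all column sums equal to $5$. Hence, by the Perron--Frobenius theorem, both positive cones consist of $0$ and the elements with positive coordinate sum. By Corollary~\ref{graph-cor}, $L_K(F)$ is a Zhang twist of $L_K(E)$.

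The image of $N-I$ is spanned by $(2,1,1)^t$, so $u$ has infinite order in its cokernel, and $L_K(E)$ has IBN. On the other hand, $(M-I)(4,-1,0)^t=4u$, and so $L_K(F)$ does not have IBN.
\end{example}

\end{document}
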